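\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\di}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title{Kolmogorov's uniqueness problem for one-dimensional diffusions: time-dependent drifts, transparent layers, and returns from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolmogorov asked when the forward equation of a diffusion has only one probability solution. On the real line with constant diffusion coefficient, Bogachev, Krasovitskii and Shaposhnikov proved uniqueness for every locally bounded drift that does not depend on time. We show that uniqueness fails for time-dependent drifts: there is a smooth time-periodic drift for which every initial law has infinitely many linearly independent probability solutions. We also find the exact threshold. Uniqueness holds for all drifts within distance $g(|x|)$ of a time-independent one if and only if the drift $g$ passes Feller's test for non-explosion. For nondecreasing $g$ this means $\int^\infty\di x/g(x)=\infty$.

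The construction represents the diffusion, up to a small error, as a singular space transformation of one Brownian motion. A long layer with a rapidly alternating drift collapses to a point under this transformation, and a sequence of such layers turns infinity into a regular boundary.
\end{abstract}

\noindent\textbf{Keywords:} Fokker--Planck--Kolmogorov equation; probability solutions; one-dimensional diffusions; time change; local time; entrance and exit boundaries.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary: 35Q84, 60J60; Secondary: 35A02, 60J50, 60J55.

\section{Introduction}

One of the oldest questions about diffusion processes, raised by Kolmogorov in 1931 \cite{Kolmogorov}, is whether the forward equation has a unique nonnegative solution of total mass one. The basic case is the Cauchy problem
\begin{equation}\label{eq:FPK}
\partial_t\mu_t=\tfrac12\partial_x^2\mu_t-\partial_x\big(b(t,x)\mu_t\big),\qquad \mu_0=\nu,
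\end{equation}
on the real line, with a locally bounded drift $b$. It corresponds to the stochastic differential equation
\begin{equation}\label{eq:SDE}
\di X(t)=b(t,X(t))\,\di t+\di W(t).
\end{equation}
Since \eqref{eq:SDE} is well posed up to its explosion time, the difficulty lies at infinity. Two examples show what can happen there.

First let $b(x)=x^2$. The solution of \eqref{eq:SDE} explodes to $+\infty$, and it can also be started from $-\infty$. Returning the exploded mass at $-\infty$ gives a probability solution of \eqref{eq:FPK}. There is no other place to return it, so explosion alone does not destroy uniqueness.

Next let $X=\tan B$, where $B$ is a Brownian motion in $(-\pi/2,\pi/2)$, so that $\di X=X(1+X^2)\,\di t+(1+X^2)\,\di B$. We may reflect $B$ at the endpoints, or we may glue the endpoints together. This gives two families of probability solutions of the same forward equation. Here $\pm\infty$ are regular boundaries in the sense of Feller \cite{Feller}: the process can both reach them and leave them. The example depends on the growth of the diffusion coefficient. For \eqref{eq:SDE} with a time-independent drift, infinity is never regular.

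The time-independent equation was studied by semigroup methods by Feller \cite{Feller} and Hille \cite{Hille}. Kolmogorov's question for it was answered by Bogachev, Krasovitskii and Shaposhnikov \cite{BKS}. They proved that \eqref{eq:FPK} has at most one probability solution for every locally bounded Borel drift $b=b(x)$, and that the corresponding statement is false in every dimension $d\ge2$. For drifts depending on time there are sufficient conditions in terms of Lyapunov functions or of the integrability of $b$ with respect to a solution; see \cite[Chapter 9]{BKRS} and the survey \cite{BRS}. To our knowledge, it has remained open whether any such condition is needed in dimension one.

We show that a condition is needed, and we determine how much time dependence uniqueness can tolerate. Let $g\ge0$ be continuous, and consider all drifts satisfying
\begin{equation}\label{eq:class}
|b(t,x)-b_0(x)|\le g(|x|)
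\end{equation}
for some locally bounded function $b_0$ of arbitrary growth. Our main result, Theorem \ref{thm:main}, states that uniqueness holds for all these drifts if and only if
\begin{equation}\label{eq:test}
\int_0^\infty\!\!\int_0^x\exp\Big(-2\int_y^x g(z)\,\di z\Big)\di y\,\di x=\infty .
\end{equation}
The case $g=0$ is the setting of \cite{BKS}, and the case $b_0=0$ is the classical non-explosion condition. When \eqref{eq:test} fails, we construct a smooth time-periodic drift with $|b(t,x)|\le g(|x|)$ for which uniqueness fails for every initial law and on every time interval. The solutions have mass one at every instant and come from transition functions that satisfy the Chapman--Kolmogorov equation. For example, a time-dependent part of order $|x|\log|x|$ preserves uniqueness, whereas one of order $|x|\log^{1+\ve}|x|$ need not.

The method is taken from Pilipenko and Vilmart \cite{PV}, who build on It\^o and McKean \cite{IM} and Stone \cite{Stone}. They write a family of diffusions as space transformations and time changes of a single Brownian motion, and obtain singular limits from path properties of that motion and its local time. In their work a thin layer can become a membrane, described by a jump of the scale function. We need the opposite degeneration, in which a long layer becomes a point and the scale function is constant across it. For time-homogeneous diffusions of the form \eqref{eq:SDE}, such a layer necessarily traps the process (Remark \ref{remk:autonomous}). We prove that a rapidly alternating drift makes the layer transparent instead. We then cover a half-line by such layers, separated by gaps of finite total length. In the resulting scale the diffusion is close to a Brownian motion on a bounded interval, as in the second example.

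Several ingredients have precedents. A strong alternating layer acts like the time-inhomogeneous skew Brownian motion of Weinryb \cite{Weinryb} (see also \cite{EM}) with skewness $\pm1$. It is known in homogenization theory that a time-dependent potential can enhance diffusion \cite{Garnier}. In the uniqueness proof we pass to distribution functions, as is done in \cite{BKS}. The barriers are those of Khasminskii's test \cite{Khas}, and their choice reflects the duality between entrance and exit boundaries \cite{CR}.

Section \ref{sec:prelim} recalls Feller's integrals and introduces probability solutions and their flux through infinity. Section \ref{sec:limit} contains the limit theorems: \S\ref{sec:one} treats one layer, \S\ref{sec:many} treats a sequence of layers, and \S\ref{sec:return} constructs the processes that return from infinity. Section \ref{sec:appl} applies them to Kolmogorov's problem and proves the matching uniqueness theorem. Three auxiliary facts are placed in the Appendix.

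\section{One-Dimensional Diffusions and the Forward Equation}\label{sec:prelim}

\subsection{Scale, speed, and Feller's integrals}

Let $a$ be a locally bounded Borel function. The diffusion $\di X=a(X)\,\di t+\di W$ has scale function $s$ and speed measure $m$ given by
\[
s'(x)=\exp\Big(-2\int_0^x a\Big),\qquad m(\di x)=\frac{\di x}{s'(x)} .
\]
Up to explosion it has the form $s^{-1}(B(A^{-1}(t)))$, where $B$ is a Brownian motion and $A$ is the integral of its local time against $m\circ s^{-1}$; see \cite{IM}. For $x\ge0$ put
\begin{equation}\label{eq:F}
F_a(x):=2\int_0^x m([0,z])\,\di s(z)=2\int_0^x\!\!\int_0^z\exp\Big(-2\int_y^z a\Big)\di y\,\di z .
\end{equation}
In Feller's classification, $+\infty$ can be reached if and only if $F_a(\infty)<\infty$, and the process can be started there if and only if $F_{-a}(\infty)<\infty$. Condition \eqref{eq:test} reads $F_g(\infty)=\infty$. Only the following elementary properties of $F_a$ will be used.

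\begin{lem}\label{lem:F}
Let $a$ and $g$ be locally bounded Borel functions on $[0,\infty)$.
\begin{enumerate}
\item[(1)] $F_a'$ is nonnegative and locally Lipschitz, $F_a(0)=F_a'(0)=0$, and $\frac12F_a''+aF_a'=1$ a.e.
\item[(2)] $F_{g+a}+F_{g-a}\ge2F_g$.
\item[(3)] If $g$ is positive and nondecreasing, then $F_g(\infty)=\infty$ if and only if $\int_0^\infty\di x/g(x)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiation gives (1), and $e^z+e^{-z}\ge2$ gives (2). Assertion (3) follows from Fubini's theorem and the bounds
\[
2\int_y^\infty e^{-2\int_y^zg}\,\di z\le\frac1{g(y)},\qquad 2\int_0^ze^{-2\int_y^zg}\,\di y\ge\frac{1-e^{-2zg(z)}}{g(z)}.\qedhere
\]
\end{proof}

\begin{remk}\label{remk:autonomous}
By the Cauchy--Schwarz inequality,
\[
\big(s(\beta)-s(\alpha)\big)\,m([\alpha,\beta])\ge(\beta-\alpha)^2 .
\]
Thus, for a time-independent drift, a long interval cannot be negligible for both the scale function and the speed measure. In particular, infinity is not a regular boundary.
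\end{remk}

\subsection{A functional approach: probability solutions and their flux}

Throughout, $b$ is a Borel function that is bounded on compact subsets of $[0,\infty)\times\R$. We write $L_t\vf:=\frac12\vf''+b(t,\cdot)\vf'$ and $\mu(\vf):=\int\vf\,\di\mu$.

\begin{defn}\label{def:sol}
A \emph{probability solution} on $[t_0,T]$ with initial law $\nu$ is a measurable family $(\mu_t)_{t\in[t_0,T]}$ of probability measures on $\R$ such that
\begin{equation}\label{eq:weak}
\mu_t(\vf)=\nu(\vf)+\int_{t_0}^t\mu_r(L_r\vf)\,\di r,\qquad t\in[t_0,T],\quad\vf\in C_c^\infty(\R).
\end{equation}
\end{defn}

Such a family is vaguely continuous. Since the mass is constant, it is weakly continuous, and hence tight. By Lemma \ref{lem:duhamel}, $\mu_t$ has a density for $t>t_0$. Mollification therefore extends \eqref{eq:weak} to compactly supported $\vf$ with Lipschitz derivative. If $b$ is smooth, the density is smooth for $t>t_0$ and solves the forward equation classically.

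\begin{remk}
We require mass one for every $t$. Some authors require it only for almost every $t$; see \cite{BKRS}. Our non-uniqueness results hold a fortiori under that convention. Our uniqueness results refer to Definition \ref{def:sol}.
\end{remk}

Take $t_0=0$. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The \emph{flux} of a probability solution is the continuous function
\begin{equation}\label{eq:flux}
N(t):=\mu_t(\vartheta)-\nu(\vartheta)-\int_0^t\mu_r(L_r\vartheta)\,\di r .
\end{equation}
It measures the net mass that has come in from $+\infty$. By \eqref{eq:weak}, it does not change if a function in $C_c^\infty(\R)$ is added to $\vartheta$. Consequently the mirror image of $(\mu_t)$ under $x\mapsto-x$, which is a probability solution for the drift $-b(t,-x)$, has flux $-N$.

\begin{lem}\label{lem:H}
Let $\mu^1,\mu^2$ be probability solutions on $[0,T]$ with the same initial law and with fluxes $N^1,N^2$. Put $\Delta:=N^1-N^2$ and
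\[
H(t,x):=(\mu^1_t-\mu^2_t)\big((-\infty,x]\big)+\Delta(t).
\]
Then $H$ is continuous on $[0,T]\times\R$, $H(0,\cdot)=0$, and $H(t,x)\to\Delta(t)$ as $|x|\to\infty$, uniformly in $t$. Moreover, $H\in W^{1,2}_{4,\mathrm{loc}}((0,T)\times\R)$,
\begin{equation}\label{eq:dual}
\partial_tH-\tfrac12\partial_x^2H+b\,\partial_xH=0\quad\text{a.e.},
\end{equation}
and
\begin{equation}\label{eq:Hbound}
|H(t,x)|\le\max_{r\le t}|\Delta(r)| .
\end{equation}
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\R)$, $c:=\int\psi$, and $\Psi(x):=\int_{-\infty}^x\psi$. Since $\Psi-c\vartheta\in C_c^\infty(\R)$, relations \eqref{eq:weak} and \eqref{eq:flux} give
\begin{equation}\label{eq:Hweak}
\int H(t,x)\psi(x)\,\di x=c\Delta(t)-(\mu^1_t-\mu^2_t)(\Psi)=-\int_0^t(\mu^1_r-\mu^2_r)\big(\tfrac12\psi'+b\psi\big)\,\di r .
\end{equation}
This is \eqref{eq:dual} in the sense of distributions.

By Lemma \ref{lem:duhamel}, $\partial_xH(t,\cdot)=\mu^1_t-\mu_t^2$ is bounded in $L^4_{\mathrm{loc}}(\R)$ uniformly in $t$. So the functions $H(t,\cdot)$ are locally equicontinuous. Together with the continuity of \eqref{eq:Hweak} in $t$, this shows that $H$ is jointly continuous. The uniform limit at $\pm\infty$ follows from tightness. Since $b\,\partial_xH\in L^4_{\mathrm{loc}}$, Lemma \ref{lem:pde}(1) gives the Sobolev regularity. Finally, \eqref{eq:Hbound} follows from Lemma \ref{lem:pde}(2) on $[0,t]\times[-R,R]$ by letting $R\to\infty$.
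\end{proof}

\section{Limit theorems}\label{sec:limit}

\subsection{One layer}\label{sec:one}

A \emph{layer} is an interval $[\alpha,\beta]$ together with a smooth function $v\ge0$ on $\R$ that vanishes outside it. Write $e(y,x):=\exp(-2\int_y^xv)$ and define
\begin{equation}\label{eq:Q}
Q:=e(\alpha,\beta)+\int_\alpha^\beta e(\alpha,x)\,\di x+\int_\alpha^\beta e(y,\beta)\,\di y+\iint_{\alpha<y<x<\beta}e(y,x)\,\di y\,\di x .
\end{equation}
This number is small when the drift $v$ carries the process across the layer quickly. It is unchanged when the layer is replaced by its mirror image. The function
\[
s(x):=(x-\beta)^+-(\alpha-x)^+
\]
collapses the layer to a point. The next theorem says that $s$ is approximately a scale function if the direction of the drift alternates rapidly, and that the process then loses almost no time in the layer. The length of the layer is not restricted.

\begin{thm}\label{thm:layer}
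For every $\ve\in(0,1)$ there are a smooth $1$-periodic function $\kappa\colon\R\to[-1,1]$ and a number $q>0$ with the following property. For every layer with $Q\le q$, every $t_0\in\R$, and every $x\in[\alpha,\beta]$, the solution of
\begin{equation}\label{eq:layerSDE}
\di X(r)=\kappa(t_0+r)\,v(X(r))\,\di r+\di W(r),\qquad X(0)=x,
\end{equation}
satisfies
\begin{equation}\label{eq:transparent}
\Pb\Big(\max_{r\le1}|s(X(r))-W(r)|>\ve\Big)\le\ve .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: representation by a time change.} For the moment let $\kappa$ be arbitrary. Let $L^\alpha,L^\beta$ be the semimartingale local times of $X$ at the ends of the layer, and put
\[
\ell:=\tfrac12(L^\beta+L^\alpha),\qquad R:=\tfrac12(L^\beta-L^\alpha),\qquad A(r):=\int_0^r\1_{\{X(z)\notin[\alpha,\beta]\}}\,\di z .
\]
The drift vanishes outside the layer, so Tanaka's formula gives
\begin{align}
s(X(r))-W(r)&=R(r)-\int_0^r\1_{\{X\in[\alpha,\beta]\}}\,\di W,\label{eq:sX}\\
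|s(X(r))|&=\int_0^r\big(\1_{\{X>\beta\}}-\1_{\{X<\alpha\}}\big)\,\di W+\ell(r).\notag
\end{align}
By the Dambis--Dubins--Schwarz theorem, the last stochastic integral equals $B(A(r))$ for a Brownian motion $B$ on an extension of the probability space. The process $\ell$ increases only when $s(X)=0$. Hence Skorokhod's lemma yields
\begin{equation}\label{eq:ell}
\ell(r)=\lambda(A(r)),\qquad\lambda(r):=\max_{z\le r}\big(-B(z)\big).
\end{equation}
By L\'evy's theorem, $\lambda$ has the law of the Brownian local time at zero, whatever the layer and the function $\kappa$; see \cite[Chapters V and VI]{RY} for these results. In particular, $\E\ell(1)\le\E\lambda(1)<1$. We have to show that $1-A(1)$ and $R$ are small.

\emph{Step 2: intervals of constant direction.} Let $w\colon[0,1]\to[0,1]$ be smooth, and suppose that $\kappa(t_0+r)=1$ on its support. We claim that
\begin{equation}\label{eq:upstream}
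\E\int_0^1w(r)\Big(\1_{\{X(r)\in[\alpha,\beta]\}}\,\di r+\tfrac12\,\di L^\alpha(r)\Big)\le2Q\,\big(2+\|w'\|_\infty\big).
\end{equation}
On $[\alpha,\beta]$ put $p(x):=e(\alpha,x)+2\int_\alpha^xe(y,x)\,\di y$, so that $\frac12p'+vp=1$ and $p(\alpha)=1$. Let $f(x):=\int_{-\infty}^xp\,\1_{[\alpha,\beta]}$. Then $0\le f\le2Q$ and $p(\beta)\le2Q$. The It\^o--Tanaka formula gives
\[
\di\big(wf(X)\big)=w'f(X)\,\di r+w\Big(f'(X)\,\di W+\1_{\{X\in[\alpha,\beta]\}}\,\di r+\tfrac12\,\di L^\alpha-\tfrac12p(\beta)\,\di L^\beta\Big).
\]
Taking expectations and using $\frac12\E L^\beta(1)\le\E\ell(1)<1$, we obtain \eqref{eq:upstream}. By reflection, if $\kappa(t_0+r)=-1$ on the support of $w$, then \eqref{eq:upstream} holds with $L^\beta$ in place of $L^\alpha$.

\emph{Step 3: strong layers at a fixed frequency.} For $j\ge5$ choose a smooth function $\kappa_j\colon\R\to[-1,1]$ such that $\kappa_j(t+\frac12)=-\kappa_j(t)$ and $\kappa_j=1$ on $[\frac1j,\frac12-\frac1j]$. Fix a positive integer $\omega$. Consider any sequence of equations \eqref{eq:layerSDE} in which the $j$th equation has $\kappa(t)=\kappa_j(\omega t)$, a layer with $Q\le1/j$, and arbitrary $t_0$ and $x\in[\alpha,\beta]$. We suppress the index $j$.

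Let $w\colon\R\to[0,1]$ be smooth and $1$-periodic, with support contained in $(0,\frac12)$ modulo $1$. Let $\bar w:=\int_0^1w$, and put
\[
w_+(r):=w(\omega(t_0+r)),\qquad w_-(r):=w\big(\omega(t_0+r)-\tfrac12\big),\qquad w_0:=1-w_+-w_-\ge0 .
\]
For large $j$, Step 2 applies to $w_+$ and $w_-$. Since $\int_0^1w_0=1-2\bar w$, it gives
\begin{equation}\label{eq:wrong}
\E\int_0^1\big(w_+\,\di L^\alpha+w_-\,\di L^\beta\big)\to0,\qquad\limsup_{j\to\infty}\E\big(1-A(1)\big)\le1-2\bar w .
\end{equation}
The number $\bar w$ can be arbitrarily close to $\frac12$, so $\E(1-A(1))\to0$. Therefore the stochastic integral in \eqref{eq:sX} tends to zero uniformly on $[0,1]$ in probability. So does $\ell-\lambda$, by \eqref{eq:ell} and because $\lambda$ is a continuous process whose law does not depend on $j$.

Now $\di R=\di\ell-\di L^\alpha=\di L^\beta-\di\ell$, and hence
\[
\di R=(w_+-w_-)\,\di\ell-w_+\,\di L^\alpha+w_-\,\di L^\beta+w_0\,\di R,\qquad|\di R|\le\di\ell .
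\]
The functions $w_\pm,w_0$ and their derivatives are bounded uniformly in $j$. Integration by parts thus allows us to replace $\ell$ by $\lambda$. Using \eqref{eq:wrong}, we get
\begin{equation}\label{eq:Z}
\max_{r\le1}|s(X(r))-W(r)|\le Z+o(1)
\end{equation}
in probability as $j\to\infty$, where
\[
Z:=\max_{r\le1}\Big|\int_0^r(w_+-w_-)\,\di\lambda\Big|+\int_0^1w_0\,\di\lambda .
\]

\emph{Step 4: choice of the frequency.} Fix $w$ with $1-2\bar w<\ve^2/8$. By Lemma \ref{lem:osc} we can choose $\omega$ so large that $\E Z\le\ve^2/4$ for all $t_0$. Then $\Pb(Z>\ve/2)\le\ve/2$. By \eqref{eq:Z}, the probability in \eqref{eq:transparent} has upper limit at most $\ve/2$ along every sequence considered in Step 3.

If each of the pairs $\kappa=\kappa_j(\omega\,\cdot)$, $q=1/j$ failed to have the required property, there would be such a sequence along which this probability exceeds $\ve$. Hence one of these pairs has the property.
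\end{proof}

\subsection{A sequence of layers}\label{sec:many}

For the rest of this section we assume:
\begin{itemize}
\item[\textbf{A}.] The function $g\colon[0,\infty)\to[0,\infty)$ is continuous and $F_g(\infty)<\infty$.
\end{itemize}
For $k\ge1$ put $\ve_k:=100^{-k}$ and $\delta_k:=2^{-k-2}$. Consider the exit time from $(-\delta_k,\delta_k)$ of a Brownian motion started at $0$. Choose an integer $m_k$ such that a sum of $m_k$ independent copies of this time exceeds $1$ with probability at least $1-\ve_k/2$. From now on, $\kappa_k$ and $q_k$ denote the function and the number given by Theorem \ref{thm:layer} for $\ve=\ve_k/(2m_k)$. We may assume that $(q_k)$ decreases.

\begin{lem}\label{lem:layers}
There are layers $([\alpha_k,\beta_k],v_k)$, $k\ge1$, such that
\[
\alpha_1\ge1,\qquad\alpha_{k+1}=\beta_k+2^{-k},\qquad\alpha_k\to\infty,\qquad v_k\le g\ \text{ on }[\alpha_k,\beta_k],
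\]
and the $k$th layer satisfies $Q\le q_k$. The $\alpha_k$ can be taken larger than the terms of any given sequence.
\end{lem}

\begin{proof}
Put $G(x):=2\int_0^xg$. By \textbf{A}, we have $G(\infty)=\infty$, and the functions
\[
I(x):=\int_0^xe^{G(y)-G(x)}\,\di y,\qquad I^*(y):=\int_y^\infty e^{G(y)-G(x)}\,\di x
\]
are integrable on $(0,\infty)$. For $v=g$, the expression \eqref{eq:Q} is at most
\begin{equation}\label{eq:Qg}
\Big(I^*(\alpha)+\int_\alpha^\infty I^*\Big)+\Big(I(\beta)+e^{G(\alpha)-G(\beta)}\Big).
\end{equation}
Choose a large $\alpha_1$ for which the first bracket is at most $q_1/4$. Suppose that $\alpha_k$ has been chosen. The integrable function $\beta\mapsto I(\beta)+I^*(\beta+2^{-k})$ has lower limit zero at infinity. So there are arbitrarily large $\beta_k>\alpha_k+1$ such that the second bracket for $(\alpha_k,\beta_k)$ and the first bracket for $\alpha_{k+1}=\beta_k+2^{-k}$ are both at most $q_{k+1}/4$.

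With these choices, \eqref{eq:Qg} is at most $q_k/2$ for the $k$th interval. The expression \eqref{eq:Q} is continuous in $v\in L^1[\alpha,\beta]$. It remains to approximate $g$ from below in $L^1[\alpha_k,\beta_k]$ by a smooth function $v_k\ge0$ supported in that interval.
\end{proof}

Define
\begin{equation}\label{eq:drift}
b(t,x):=\sgn(x)\sum_{k\ge1}\kappa_k(t)\,v_k(|x|).
\end{equation}
The sum is locally finite. So $b$ is smooth, odd in $x$, $1$-periodic in $t$, and $|b(t,x)|\le g(|x|)$. The distance to infinity in the collapsed scale is
\[
u(x):=\mathrm{Leb}\Big((|x|,\infty)\setminus\bigcup_k[\alpha_k,\beta_k]\Big).
\]
We have $u(x)=2^{1-k}$ for $|x|\in[\alpha_k,\beta_k]$. In particular, $u(x)\to0$ as $|x|\to\infty$, and $u(x)<2^{1-j}$ if and only if $|x|>\beta_j$.

For $n\ge1$ and $\theta\ge0$, let $X_{n,\theta}$ be the following right-continuous, time-inhomogeneous strong Markov process on $(-\alpha_{n+1},\alpha_{n+1})$. It solves \eqref{eq:SDE} with the drift \eqref{eq:drift} until it reaches $\pm\alpha_{n+1}$. At that moment it is \emph{restarted}: from $-c_n$ if the current time is less than $\theta$, and from $+c_n$ otherwise. Here $c_n:=\beta_n+2^{-n-1}$ is the midpoint of the last gap. The drift vanishes in the gaps, so restarts do not accumulate.

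Write $X=X_{n,\theta}$ and
\[
U(t):=u(X(t)),\qquad\di B(t):=\sgn(X(t))\,\di W(t).
\]
Let $J(t)$ be $2^{-n-1}$ times the number of restarts up to time $t$. Then $B$ is a Brownian motion, $J$ is nondecreasing, and $U-J$ is continuous. The next lemma expresses $U$ near zero through the path of $B$.

\begin{lem}\label{lem:approx}
Let $1\le j\le n$, and let $X$ start at time $t_0$ from any point. With probability at least $1-\ve_j$ the following holds. Whenever $t_0\le r\le r'\le t_0+1$ and $U<2^{1-j}$ on $(r,r')$,
\begin{equation}\label{eq:star}
\big|(U+B-J)(r')-(U+B-J)(r)\big|\le\ve_j .
\end{equation}
\end{lem}

\begin{proof}
Let $k\le n$. A \emph{visit} to the $k$th layer begins when $|X|\in[\alpha_k,\beta_k]$ and ends when $|X|$ next leaves $(\alpha_k-\delta_k,\beta_k+\delta_k)$. These enlarged intervals are disjoint, and no restart occurs during a visit. Between two visits to the $k$th layer, $|X|$ must move a distance $\delta_k$ in a region without drift or restarts. By the choice of $m_k$, with probability at least $1-\ve_k/2$ at most $m_k$ such visits begin in $[t_0,t_0+1]$.

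During a visit, $|X|$ solves \eqref{eq:layerSDE} for the $k$th layer with driving motion $B$, and $U=2^{1-k}-s(|X|)$. Apply Theorem \ref{thm:layer} and the strong Markov property at the beginning of each of the first $m_k$ visits. With probability at least $1-\ve_k/2$, the oscillation of $U+B$ over each of these visits, within $[t_0,t_0+1]$, is at most $\ve_k/m_k$. So with probability at least $1-\ve_k$, the oscillations over all visits to the $k$th layer add up to at most $\ve_k$.

When $|X|>\beta_j$ and no visit to a layer $k>j$ is in progress, $|X|$ lies in a gap. There $u'=-1$ and $b=0$, so $U+B-J$ stays constant. The lemma follows because $\sum_{k>j}\ve_k\le\ve_j$.
\end{proof}

Two properties of Brownian motion near a reflecting endpoint now carry over to $X$: it is unlikely to be very close to the endpoint at a given time, and it is likely to reach the endpoint from nearby.

\begin{corl}\label{corl:two}
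Put $h_j:=8^{-j}$, and let $X=X_{n,\theta}$ start from $x$ at time $t_0$.
\begin{enumerate}
\item[(1)] If $n\ge j$ and $|x|\le\beta_j$, then $\Pb(U(t)\le\ve_j)\le5\cdot2^{-j}$ for every $t\ge t_0$.
\item[(2)] If $n\ge2j+1$ and $|x|\ge\alpha_{2j+1}$, then with probability at least $1-5\cdot2^{-j}-2^{1-j/2}$ there is a restart in $[t_0,t_0+h_j]$ and $|X|>\beta_j$ throughout this interval.
\end{enumerate}
\end{corl}

\begin{proof}
Call a time interval of length at most $h_j$ \emph{good} if the conclusion of Lemma \ref{lem:approx} holds on it and the oscillation of $B$ over it is at most $2^{-j}$. By the Markov property and Doob's inequality, a given interval fails to be good with probability at most $\ve_j+4\cdot2^{-j}$. We also use that, for a Brownian motion started at zero,
\begin{equation}\label{eq:max}
\Pb\Big(\max_{r\le h}B(r)\le z\Big)\le z/\sqrt h .
\end{equation}

(1) Put $r_0:=\max(t_0,t-h_j)$. Suppose that $[r_0,t]$ is good and $U(t)\le\ve_j$. We first check that $U<2^{1-j}$ on $[r_0,t]$. Otherwise let $r$ be the last time in this interval with $U(r)\ge2^{1-j}$, which exists because $U$ jumps only upward. Then \eqref{eq:star} gives $U(t)\ge2^{1-j}-2^{-j}-\ve_j>\ve_j$, a contradiction.

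Since $U(t_0)\ge2^{1-j}$, it follows that $r_0=t-h_j$. For every $r\in[r_0,t]$, inequality \eqref{eq:star} now yields
\[
B(r)-B(t)\le U(t)-U(r)-\big(J(t)-J(r)\big)+\ve_j\le2\ve_j .
\]
By \eqref{eq:max} for the time-reversed Brownian motion, this has probability at most $2\ve_j8^{j/2}$. Finally, $\ve_j+2\ve_j8^{j/2}\le2^{-j}$.

(2) We have $U\le4^{-j}$ at time $t_0$ and at every restart. Suppose that $[t_0,t_0+h_j]$ is good. If $U$ reached $2^{1-j}$ for the first time at some $r'$ in this interval, we could apply \eqref{eq:star} from the preceding restart, or from $t_0$ if there is none. This would give $U(r')\le4^{-j}+2^{-j}+\ve_j<2^{1-j}$. Hence $|X|>\beta_j$ on the whole interval.

If, in addition, there is no restart, then \eqref{eq:star} and $U\ge0$ give $B(r)-B(t_0)\le2\cdot4^{-j}$ on the interval. By \eqref{eq:max}, this has probability at most $2^{1-j/2}$.
\end{proof}

\subsection{Returns from infinity}\label{sec:return}

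Let $P_{n,\theta}(t_0,x;t,\cdot)$ be the transition function of $X_{n,\theta}$. As $n\to\infty$, the restart points move to infinity. We show that no mass is lost and that the limit still depends on the restart rule.

\begin{thm}\label{thm:limit}
Assume \textbf{A}. There is a subsequence along which, for all rational $\theta\ge0$, all $0\le t_0\le t$, and all $x\in\R$, the measures $P_{n,\theta}(t_0,x;t,\cdot)$ converge weakly to probability measures $P_\theta(t_0,x;t,\cdot)$. The limits have the following properties.
\begin{enumerate}
\item[(1)] $P_\theta$ is weakly continuous in $(t_0,x,t)$ and satisfies the Chapman--Kolmogorov equation.
\item[(2)] $t\mapsto P_\theta(t_0,x;t,\cdot)$ is a probability solution for the drift \eqref{eq:drift}, with initial law the unit mass at $x$.
\item[(3)] If $t<\min(\theta,\theta')$, then $P_\theta(t_0,x;t,\cdot)=P_{\theta'}(t_0,x;t,\cdot)$.
\item[(4)] If $t_0\le\theta<t<\theta'$, then $P_\theta(t_0,x;t,(0,\infty))>P_{\theta'}(t_0,x;t,(0,\infty))$.
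\end{enumerate}
\end{thm}

\begin{proof}
By It\^o's formula, $P_{n,\theta}(t_0,x;t,\cdot)$ satisfies \eqref{eq:weak} for test functions supported in $(-\beta_n,\beta_n)$, because restarts do not affect them. Fix $\vf\in C_c^\infty(\R)$. For large $n$, the functions
\[
f_n(t_0,x,t):=\int\vf(y)\,P_{n,\theta}(t_0,x;t,\di y)
\]
are therefore Lipschitz in $t$ with a common constant, and $f_n(t_0,x,t_0)=\vf(x)$.

Let $x$ range over a compact set, and let $n$ be large. Apply Lemma \ref{lem:duhamel} with $p=1$ and a function $0\le\chi\le1$ equal to $1$ on this set. It shows that, for $\eta\le1$, the law of $X_{n,\theta}(t_0+\eta)$ is within $C\sqrt\eta$ in total variation of the normal law with mean $x$ and variance $\eta$. So if $(t_0',x')$ is close enough to $(t_0,x)$, depending on $\eta$, the two laws at time $t_0+\eta$ are within $4C\sqrt\eta$ of each other. By the Markov property the same is true at all later times. For earlier times we use the Lipschitz bound in $t$. Hence $(f_n)$ is locally equicontinuous in $(t_0,x,t)$.

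The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $f_n$ converges locally uniformly for all rational $\theta$ and all $\vf\in C_c^\infty(\R)$. The sets $\{u>\ve_j\}$ are bounded. So, by Corollary \ref{corl:two}(1), the measures $P_{n,\theta}(t_0,x;t,\cdot)$ are tight, uniformly in $t_0$, $t$, and $x$ in a compact set. The limits are thus probability measures, and the convergence is weak. Tightness and locally uniform convergence allow us to pass to the limit in the Chapman--Kolmogorov equation and in \eqref{eq:weak}. This proves (1) and (2). Assertion (3) holds for every $n$ by construction.

It remains to prove (4). Write $X=X_{n,\theta}$, and let $T_1<T_2<\dots$ be its restart times in $[\theta,\infty)$. Since $b$ is odd, the process that equals $X$ before $T_1$ and $-X$ from $T_1$ on has the law of $X_{n,\theta'}$ on $[t_0,t]$. Hence
\[
D_n:=P_{n,\theta}(t_0,x;t,(0,\infty))-P_{n,\theta'}(t_0,x;t,(0,\infty))=\E\big[\sgn X(t);\,T_1\le t\big].
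\]
Split this expectation over the events $\{T_i\le t<T_{i+1}\}$, and let $\zeta_i$ be the first zero of $X$ after $T_i$. The process started from zero is symmetric until its next restart. So, by the strong Markov property at $\zeta_i$, the part where $\zeta_i\le t$ contributes nothing. On the remaining part $X(t)>0$, because $X(T_i)=c_n$. Therefore
\[
D_n\ge\Pb\big(T_1\le t,\ X\ne0\text{ on }[T_1,t]\big).
\]

Choose $j$ so large that $t-h_j>\theta$ and the lower bound in Corollary \ref{corl:two}(2) is at least $\frac12$. Choose $n_0>2j+1$ with $\alpha_{n_0}>|x|$. Consider the event that $|X|<\alpha_{n_0}$ on $[t_0,t-h_j]$ and $|X(t-h_j)|>\alpha_{2j+1}$. Its probability $c$ does not depend on $n\ge n_0$, and $c>0$ by Girsanov's theorem. The Markov property at time $t-h_j$ and Corollary \ref{corl:two}(2) give $D_n\ge c/2$ for all $n\ge n_0$. The limiting measures have densities by (2), so this inequality passes to the limit.
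\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Kolmogorov's problem for time-dependent drifts}

\begin{thm}\label{thm:main}
Let $g\colon[0,\infty)\to[0,\infty)$ be continuous.
\begin{enumerate}
\item[(i)] Suppose that $F_g(\infty)=\infty$. Let $b$ be a Borel function on $[0,T]\times\R$ satisfying \eqref{eq:class} for some locally bounded Borel function $b_0$. Then, for every initial law, there is at most one probability solution on $[0,T]$.
\item[(ii)] Suppose that $F_g(\infty)<\infty$. Then there is a drift $b\in C^\infty(\R\times\R)$, $1$-periodic in time, with $|b(t,x)|\le g(|x|)$ and the following property. For all $0\le t_0<T$ and every initial law, there are infinitely many linearly independent probability solutions on $[t_0,T]$. They are given by conservative transition functions that satisfy the Chapman--Kolmogorov equation.
\end{enumerate}
\end{thm}

\begin{remk}
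In (i) the diffusion may explode, and a probability solution may then receive mass from infinity. For instance, (i) applies to $b(t,x)=x^2+c(t,x)$ for every Borel function $c$ with $|c(t,x)|\le C(1+|x|)$. No regularity in time is required.
\end{remk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\mu^1,\mu^2$ be probability solutions with initial law $\nu$, and let $H$ and $\Delta$ be as in Lemma \ref{lem:H}. By \eqref{eq:Hbound}, if $\Delta=0$ on $[0,\delta]$, then $H=0$ and $\mu^1_t=\mu^2_t$ there. The mirror images of the solutions have a drift satisfying \eqref{eq:class} with $\check b_0(x):=-b_0(-x)$ in place of $b_0$. We distinguish two cases.

\textbf{Case 1} (mass cannot enter at one of the ends): $F_{g-b_0}(\infty)=\infty$ or $F_{g-\check b_0}(\infty)=\infty$. By reflection we may assume the former. Put
\[
K:=\sup_{[0,T]\times\R}\big(\tfrac12|\vartheta''|+|b\vartheta'|\big),\qquad\delta:=\min\Big(T,\frac1{2K}\Big),\qquad M:=\max_{t\le\delta}|\Delta(t)| .
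\]
On $[0,\delta]\times[0,\infty)$ consider the nonnegative functions
\[
S_1(t,x):=1-\vartheta(x)+Kt,\qquad S_2(t,x):=F_{g-b_0}(x)+t .
\]
Both satisfy $\partial_tS-\frac12\partial_x^2S+b\,\partial_xS\ge0$ a.e. For $S_1$ this follows from the choice of $K$. For $S_2$, Lemma \ref{lem:F}(1) shows that the left-hand side equals $(b-b_0+g)F'_{g-b_0}$, which is nonnegative.

Let $\ve>0$. By \eqref{eq:Hbound}, $|H|\le M$ on $[0,\delta]\times\R$. Also $H(0,\cdot)=0$, $S_1(t,0)\ge1$, and $S_2\to\infty$ as $x\to\infty$. Thus $|H|\le MS_1+\ve S_2$ on the parabolic boundary of $[0,\delta]\times[0,R]$ for all large $R$. By Lemma \ref{lem:pde}(2), the same inequality holds inside. Letting $R\to\infty$ and then $\ve\to0$, we find
\[
|H(t,x)|\le MK\delta\le M/2,\qquad t\le\delta,\quad x\ge1 .
\]
Letting $x\to\infty$ gives $M\le M/2$. Hence $M=0$, and the solutions coincide on $[0,\delta]$. The step $\delta$ does not depend on the initial law, so finitely many repetitions cover $[0,T]$.

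\textbf{Case 2} (mass cannot leave at either end). If Case 1 does not occur, then Lemma \ref{lem:F}(2) and $F_g(\infty)=\infty$ imply
\[
F_{g+b_0}(\infty)=F_{g+\check b_0}(\infty)=\infty .
\]
We show that every probability solution has zero flux. Let $V:=F_{g+b_0}$, extended by zero to the negative half-line, and let $\chi_R:=\big((1-V/R)^+\big)^3$. The function $\vartheta\chi_R$ has compact support and a Lipschitz derivative, so it may be used in \eqref{eq:weak}.

By Lemma \ref{lem:F}(1) and $b\le b_0+g$, we have $L_tV\le1$ a.e. Since $z\mapsto((1-z)^+)^3$ is convex and nonincreasing, $L_t\chi_R\ge-3/R$. Moreover, $|\vartheta'\chi_R'|\le C/R$. Therefore
\[
L_t(\vartheta\chi_R)=\chi_RL_t\vartheta+\vartheta'\chi_R'+\vartheta L_t\chi_R\ge\chi_RL_t\vartheta-\frac{C+3}R .
\]
Substituting this into \eqref{eq:weak} and letting $R\to\infty$, we obtain $N(t)\ge0$. The same argument for the mirror image gives $-N(t)\ge0$. Thus $N^1=N^2=0$, and $\Delta=0$.

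(ii) Take the drift \eqref{eq:drift} and the transition functions of Theorem \ref{thm:limit}. For rational $\theta\in(t_0,T)$ put
\[
\mu^\theta_t:=\int P_\theta(t_0,x;t,\cdot)\,\nu(\di x).
\]
By Theorem \ref{thm:limit}(2), these are probability solutions with initial law $\nu$. Suppose that $\sum_{i=1}^kc_i\mu^{\theta_i}=0$, where $k\ge2$ and $\theta_1<\dots<\theta_k$. Take $t\in(\theta_1,\theta_2)$. By Theorem \ref{thm:limit}(3), the measures $\mu_t^{\theta_2},\dots,\mu_t^{\theta_k}$ are equal. By Theorem \ref{thm:limit}(4), $\mu_t^{\theta_1}$ differs from them. Two distinct probability measures are linearly independent, so $c_1=0$. By induction, all $c_i$ vanish.
\end{proof}

\subsection{Growth in space and variation in time}

For monotone bounds, the criterion becomes Osgood's condition.

\begin{corl}\label{corl:osgood}
Let $g$ be positive, continuous, and nondecreasing. Probability solutions are unique for all drifts satisfying \eqref{eq:class} if and only if
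\[
\int_0^\infty\frac{\di x}{g(x)}=\infty .
\]
In particular, for $g(x)=(1+x)\log^\gamma(2+x)$ with $\gamma\ge0$, this happens if and only if $\gamma\le1$.
\end{corl}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:F}(3).
\end{proof}

The frequencies in \eqref{eq:drift} are chosen before the positions of the layers. They can therefore be made to grow as slowly as we wish in terms of $|x|$. This gives the critical power for the time derivative of the drift.

\begin{corl}
Let $b(0,\cdot)$ be locally bounded, and suppose that
\[
|b(t,x)-b(r,x)|\le C|t-r|\,(1+|x|)^\gamma .
\]
If $\gamma\le1$, probability solutions are unique. For every $\g\gamma>1$ there is a smooth drift of this kind for which the conclusion of Theorem \ref{thm:main}(ii) holds with $g(x)=(1+x)^\gamma$.
\end{corl}

\begin{proof}
For $\gamma\le1$, apply Corollary \ref{corl:osgood} with $b_0=b(0,\cdot)$ and $g(x)=CT(1+x)$. For $\gamma=1+2\eta>1$, construct \eqref{eq:drift} from the function $(1+x)^{1+\eta}$. In Lemma \ref{lem:layers}, take $\alpha_k$ so large that $\|\kappa_k'\|_\infty\le\alpha_k^\eta$. Then $|\partial_tb(t,x)|\le(1+|x|)^\gamma$.
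\end{proof}

\section{Appendix}

This appendix contains the standard facts used above.

\subsection{Parabolic estimates}

Let $\Gamma_t$ be the centered normal density with variance $t$.

\begin{lem}\label{lem:duhamel}
Let $\chi\in C_c^\infty(\R)$ and $1\le p<\infty$. Suppose that the probability measures $(\mu_t)_{t\le T}$ satisfy \eqref{eq:weak} with $t_0=0$ for all test functions supported in $\operatorname{supp}\chi$. Then
\[
\|\chi\mu_t-\Gamma_t*(\chi\nu)\|_{L^p(\R)}\le Ct^{1/(2p)},\qquad0<t\le T,
\]
where $C$ depends only on $p$, $T$, $\chi$, and the supremum of $|b|$ on $[0,T]\times\operatorname{supp}\chi$.
\end{lem}

\begin{proof}
Identity \eqref{eq:weak} extends in the usual way to test functions that depend smoothly on time. Applying it to $\chi\cdot(\Gamma_{t-r}*f)$ with $f\in C_c^\infty(\R)$, we get
\[
\chi\mu_t-\Gamma_t*(\chi\nu)=\int_0^t\Big(\Gamma_{t-r}*\big[(L_r\chi)\mu_r\big]-\Gamma'_{t-r}*\big[(\chi'+b\chi)\mu_r\big]\Big)\di r .
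\]
The measures in square brackets have bounded total variation, and $\|\Gamma_r\|_{L^p}+\|\Gamma_r'\|_{L^p}\le Cr^{-1+1/(2p)}$ for $r\le T$.
\end{proof}

We write $W^{1,2}_p$ for the space of functions $f$ with $f,\partial_tf,\partial_xf,\partial_x^2f\in L^p$. The next lemma consists of the interior $L^p$ estimate for the heat operator and Krylov's maximum principle in one space dimension; see \cite[Chapter VII]{Lieberman}.

\begin{lem}\label{lem:pde}
Let $\Pi=(0,T)\times(x_1,x_2)$ be a bounded rectangle, and let $f$ be continuous on $\overline\Pi$.
\begin{enumerate}
\item[(1)] If $1<p<\infty$ and $\partial_tf-\frac12\partial_x^2f\in L^p_{\mathrm{loc}}(\Pi)$ in the sense of distributions, then $f\in W^{1,2}_{p,\mathrm{loc}}(\Pi)$.
\item[(2)] If $f\in W^{1,2}_{2,\mathrm{loc}}(\Pi)$, $b$ is bounded on $\Pi$, and $\partial_tf-\frac12\partial_x^2f+b\,\partial_xf\le0$ a.e., then $f$ attains its maximum at a point where $t=0$ or $x\in\{x_1,x_2\}$.
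\end{enumerate}
\end{lem}

\subsection{Oscillatory integrals against local time}

\begin{lem}\label{lem:osc}
Let $\lambda$ be the local time at zero of a Brownian motion started at zero. Let $f$ be continuous and $1$-periodic, with mean $\bar f$. Then
\[
\lim_{\omega\to\infty}\ \sup_{\phi\in\R}\ \E\max_{r\le1}\Big|\int_0^rf(\omega z+\phi)\,\di\lambda(z)-\bar f\,\lambda(r)\Big|=0 .
\]
\end{lem}

\begin{proof}
We may assume that $\bar f=0$. Let $\omega_n\to\infty$, let $\phi_n$ be arbitrary, and put $f_n(z):=f(\omega_nz+\phi_n)$. For fixed $r\le1$, the Markov property gives
\[
\E\Big(\int_0^rf_n\,\di\lambda\Big)^2=\frac1\pi\iint_{0<z<z'<r}\frac{f_n(z)f_n(z')}{\sqrt{z(z'-z)}}\,\di z\,\di z' .
\]
The functions $f_n(z)f_n(z')$ are uniformly bounded, and their integrals over every rectangle tend to zero. So they tend to zero weakly$^*$ in $L^\infty([0,1]^2)$. The kernel is integrable, and hence the right-hand side tends to zero.

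For every positive integer $k$,
\[
\max_{r\le1}\Big|\int_0^rf_n\,\di\lambda\Big|\le\sum_{i=1}^k\Big|\int_0^{i/k}f_n\,\di\lambda\Big|+\|f\|_\infty\max_{1\le i\le k}\Big(\lambda\big(\tfrac ik\big)-\lambda\big(\tfrac{i-1}k\big)\Big).
\]
Take expectations, let $n\to\infty$, and then let $k\to\infty$. The last term vanishes in the limit because $\lambda$ is continuous and $\lambda(1)$ is integrable.
\end{proof}

\end{document}
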